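\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Nef cones of symmetric products]{Nef cones of symmetric products of curves of odd genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a very general complex curve of genus $2k-1$, with $k\geq 7$.
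Its gonality is $k+1$. We study the nef cone of the symmetric product $C^{(k)}$,
whose counterpart in even genus was computed by Pacienza. We prove that the class
$k\theta-(2k-2)x$ is ample. This determines the slope of the unknown boundary
ray of the nef cone with an error smaller than $4/k^3$. The earlier bounds left
an interval of length tending to $1$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mb C$. For a projective variety $X$, the classes having
non-negative degree on all curves form the cone ${\rm Nef}(X)$ in the real
N\'eron--Severi space $N^1(X)$. A long-standing problem is to find this cone when
$X$ is the $d$th symmetric product $C^{(d)}$ of a smooth curve $C$ of genus $g$.
Let $x$ be the class of the divisor $p+C^{(d-1)}$, and let $\theta$ be the
pullback of the theta class of the Jacobian. If $C$ is very general and
$d,g\geq2$, these classes form a basis of $N^1(C^{(d)})$, and $dg\,x-\theta$
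spans one boundary ray of the nef cone \cite[\S2]{Pa}. So the problem is to find
the number
$$\tau_d(C):=\max\{t\in\mb R\ :\ \theta-tx \text{ is nef on } C^{(d)}\}\,.$$

This number is zero when $d\geq{\rm gon}(C)$. In \cite{Kou}, Kouvidakis found
$\tau_2$ for very general curves whose genus is a square, and in \cite{CK} the
case $d=2$ was related to Nagata's conjecture. At the other end of the range is
$d={\rm gon}(C)-1$. In \cite{Pa}, Pacienza settled this case in even genus: a
very general curve of genus $2k$ has $\tau_k(C)=2$. The extremal curves come from
the finitely many pencils of degree $k+1$.

In genus $2k-1$ these pencils move in a one-dimensional family, and the curves
which they define sweep out a surface $X_C\subset C^{(k)}$. Each of these curves
shows that $\tau_k(C)\leq 2-1/k$. In \cite[Theorem F]{Mus}, Mustopa studied this
surface and proved that $\theta-(2-1/k)x$ is $\mb Q$-effective. He also proved
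that $\theta-x$ is ample, so that $\tau_k(C)>1$ \cite[Corollary 4.7]{Mus}. To our
knowledge this has remained the best lower bound for $k\geq 3$.

In this article we determine $\tau_k(C)$ in odd genus up to an error of order
$g^{-3}$.

\begin{theorem*}[Theorem \ref{main}]
Let $k\geq7$ and let $C$ be a general curve of genus $2k-1$. Then
$k\theta-(2k-2)x$ is ample on $C^{(k)}$, and
$$2-\frac2k\ <\ \tau_k(C)\ \leq\ \frac{k+4-\sqrt{k^2+8}}{2}\ <\ 2-\frac2k+\frac4{k^3}\,.$$
\end{theorem*}

In particular $\tau_k$ tends to Pacienza's value $2$, and $k(2-\tau_k)$ tends to
$2$. The bounds are close enough to decide nefness for all integral classes in a
large range.

\begin{corollary*}[Corollary \ref{integral}]
With $C$ as above, let $a,b$ be integers with $1\leq a\leq k^2/4$ and $b\geq0$.
Then $a\theta-bx$ is nef iff it is ample iff $kb\leq(2k-2)a$.
\end{corollary*}

We do not obtain the exact value of $\tau_k(C)$. In particular, we do not know
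whether it equals the upper bound. That bound is a routine self-intersection
computation on $X_C$, given in Section \ref{sec-upper}, and we claim no
originality for it. The new result is the lower bound. To prove it we treat
separately the curves which lie on $X_C$ and those which do not. The latter are
handled in Section \ref{sec-K3}.

\begin{proposition*}[Proposition \ref{outside}]
Let $k\geq 7$, and let $S$ be a K3 surface with $\Pic(S)=\mb ZH$, $H$ ample and
$H^2=4k-4$. Let $C\in|H|$ be a smooth Petri curve. If $\Gamma\subset C^{(k)}$ is
an irreducible curve not contained in $X_C$, then
$$(\theta-tx)\cdot\Gamma\geq0\qquad\text{for all } t\leq\min\{2,(k+4)/6\}\,.$$
\end{proposition*}

For curves on $X_C$, we degenerate $C$ to a rational curve with $g$ cusps. In
Section \ref{sec-cusp} we find an explicit pencil of curves on a limit of the
surface, and use it to show that the limit of $k\theta-(2k-2)x$ is ample. In
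Section \ref{sec-lower} we construct one family of curves to which both arguments
apply.

The use of K3 surfaces for such questions goes back to Lazarsfeld \cite{La86},
and to Pacienza \cite{Pa} in the case of nef cones of symmetric products. Our
positivity on the Hilbert scheme of a K3 surface comes from the theorem of Bayer
and Macr\`i \cite{BM}. The study of linear series by means of cuspidal rational
curves and Wronskians is due to Eisenbud and Harris \cite{EH}.

\section{The surface swept out by pencils}\label{sec-surface}

\noindent{\bf Notation}. From now on $k\geq7$ and $g=2k-1$.

\medskip

Let $C$ be a smooth curve of genus $g$ and fix $p_0\in C$. We use the following
facts from \cite[Chapters VII and VIII]{ACGH}. On $C^{(d)}$ the class $x$ is
ample, $\theta$ is nef, and for $0\leq i\leq d\leq g$
\begin{equation}\label{poincare}
x^i\theta^{d-i}=\frac{g!}{(g-d+i)!}\,.
\end{equation}
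If $\mc D\subset C^{(d)}\times C$ is the universal divisor and $\pi$ is the
projection along $C$, then
\begin{equation}\label{taut}
c_1(\pi_*\mc O_{\mc D})=\theta-(d+g-1)x\,.
\end{equation}
Let $\mc P$ be the Poincar\'e bundle on $\Pic^d(C)\times C$ which is trivial along
$p_0$, and let $\eta$ be the pullback of the class of a point of $C$. Then
\begin{equation}\label{kunneth}
c_1(\mc P)=d\eta+\gamma,\qquad \gamma^2=-2\eta\theta,\qquad c_1(R\pi_*\mc P)=-\theta\,,
\end{equation}
where $\gamma$ is the K\"unneth component in $H^1\otimes H^1$.

We call $C$ a \emph{Petri curve} if it satisfies the conclusion of the
Gieseker--Petri theorem. This is a non-empty open condition, and we assume it in
this section and the next. By \cite[Chapter V]{ACGH}, the gonality of $C$ is
$k+1$, and $W:=W^1_{k+1}(C)$ is a smooth connected curve. Every $A\in W$ is base
point free with $h^0(A)=2$, and the Abel map $C^{(k)}\to\Pic^k(C)$ is a closed
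immersion.

\begin{definition}
Let $\varphi:W\times C\to C^{(k)}$ be the morphism which sends $(A,p)$ to the
unique divisor in $|A(-p)|$. Its image is
$$X_C:=\{D\in C^{(k)}\ :\ h^0(D+p)\geq2\text{ for some }p\in C\}\,.$$
\end{definition}

Let $\mc A$ be the restriction of $\mc P$ to $W\times C$. Let $V:=\pi_*\mc A$,
a bundle of rank two on $W$, and put $\ell:=-c_1(V)$. We use the same letter for
a class and its pullbacks.

\begin{lemma}\label{degrees}
On $W$ we have $\deg\ell>0$ and $\theta\equiv\frac{k+1}{2}\,\ell$.
\end{lemma}

\begin{proof}
The bundle of lines in $V$ is the surface $C^1_{k+1}\subset C^{(k+1)}$, and $x$
restricts to its class $\mc O(1)$. Hence $x^2\cdot C^1_{k+1}=\deg\ell$ and
$x\theta\cdot C^1_{k+1}=\deg\theta|_W$. By \cite[VII.5]{ACGH},
$$[C^1_{k+1}]=\frac{\theta^{k-1}}{(k-1)!}-\frac{x\theta^{k-2}}{(k-2)!}\,.$$
Using \eqref{poincare} and $\binom g{k-1}=\binom gk$, we get
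\begin{align*}
\deg\theta|_W&=k\binom gk-(k-1)\binom g{k-1}=\binom gk,\\
\deg\ell&=\binom g{k-1}-\binom g{k-2}=\frac2{k+1}\binom gk\,.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{pullback}
For every $t\in\mb R$,
$$\varphi^*(\theta-tx)\equiv(g-tk)\eta-(t-1)\gamma+\Big(\frac{k+1}2-t\Big)\ell\,.$$
In particular,
\begin{equation}\label{the-class}
\varphi^*(k\theta-(2k-2)x)\equiv k\eta-(k-2)\gamma+\frac{k^2-3k+4}{2}\,\ell\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the kernel of the surjection $V\to\mc A$ on $W\times C$. Evaluation at
$p_0$ gives a map $K\to\mc O$. Its zero divisor is the pullback of
$p_0+C^{(k)}\subset C^{(k+1)}$ under $(A,p)\mapsto\varphi(A,p)+p$. Thus
$\varphi^*x+\eta\equiv-c_1(K)=c_1(\mc A)+\ell$, that is,
$$\varphi^*x\equiv k\eta+\gamma+\ell\,.$$
On $(W\times C)\times C$ consider $\mc L=p_{13}^*\mc A(-\Delta_{23})$, the family
of the line bundles $A(-p)$. We have
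$c_1(R\pi_*\mc L)=-\theta|_W-c_1(\mc A)$. The fibres of $\mc L$ have Euler
characteristic $2-k$, and $\mc L$ becomes trivial along $p_0$ after twisting by
the line bundle $\mc O(W\times p_0)$ from the base. So \eqref{kunneth} gives
$$\varphi^*\theta\equiv\theta|_W+c_1(\mc A)+(k-2)\eta=\theta|_W+\gamma+g\eta\,.$$
Now apply Lemma \ref{degrees}.
\end{proof}

\section{Upper bound for the slope}\label{sec-upper}

\begin{proposition}\label{upper}
Let $C$ be a Petri curve of genus $2k-1$. Then
$$\tau_k(C)\leq\frac{k+4-\sqrt{k^2+8}}2<2-\frac2k+\frac4{k^3}\,.$$
\end{proposition}

\begin{proof}
On $W\times C$ we have $\eta\cdot\ell=\deg\ell$ and $\gamma^2=-(k+1)\deg\ell$.
The other products of $\eta,\gamma,\ell$ vanish. By Lemma \ref{pullback},
\begin{align*}
(\varphi^*(\theta-tx))^2&=\big((g-tk)(k+1-2t)-(k+1)(t-1)^2\big)\deg\ell\\
&=(k-1)\big(t^2-(k+4)t+2k+2\big)\deg\ell\,.
\end{align*}
This is non-negative for $0\leq t\leq\tau_k(C)$. So $\tau_k(C)$ is at most the
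smaller root of the quadratic, which is the first inequality. Write this root as
$2-s$. Then $s>0$ and $s^2+ks=2$. Hence $s<2/k$, and
$s=(2-s^2)/k>2/k-4/k^3$.
\end{proof}

\section{Curves not contained in the surface}\label{sec-K3}

In this section $S$ is a K3 surface with $\Pic(S)=\mb ZH$, where $H$ is ample and
$H^2=4k-4$. Put
$$t_1:=\min\{2,(k+4)/6\}\,.$$
Since $k\geq7$, we have $t_1>2-2/k$.

The Mukai pairing is $((r,c,s),(r',c',s'))=cc'-rs'-r's$. The ideal sheaf $I_D$ of
a point $D$ of the Hilbert scheme $S^{[k]}$ has Mukai vector $v:=(1,0,1-k)$. We
normalize slopes so that $\mc O_S(H)$ has slope $1$. Let $\mc B\subset D^b(S)$ be
the tilt of ${\rm Coh}(S)$ at the slope $-2/3$. Its objects are the complexes
$F$ with cohomology in degrees $-1$ and $0$ such that
\begin{itemize}
\item $\mc H^{-1}(F)$ is torsion free, with Harder--Narasimhan slopes $\leq-2/3$;
\item $\mc H^0(F)$ modulo torsion has Harder--Narasimhan slopes $>-2/3$.
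\end{itemize}
For $t<t_1$ define $\alpha>0$ and a central charge $Z_t$ by
$$\alpha^2=\frac{k+5-6t}{18(k-1)},\qquad Z_t(F)=\big(e^{(-2/3+i\alpha)H},v(F)\big)\,.$$
Then
\begin{equation}\label{imaginary}
{\rm Im}\,Z_t(r,-mH,s)=\frac{\alpha H^2}{3}\,(2r-3m)\,.
\end{equation}
A spherical sheaf $F$ with ${\rm Im}\,Z_t(F)=0$ has rank $r\geq3$, and
$Z_t(F)=(r^2\alpha^2H^2-2)/2r$. This is positive, because $t<(k+4)/6$ means
$9\alpha^2H^2>2$. By \cite[Lemma 6.2 and \S\S10--11]{Br}, the pairs
$\sigma_t:=(Z_t,\mc B)$ therefore form a continuous path in Bridgeland's
component of the space of stability conditions.

Put $\zeta=-2/3+i\alpha$. Then $Z_t(v)=(k-1)(1-2\zeta^2)$, and
$${\rm Im}\big(-e^{\zeta H}(1-2\bar\zeta^2)\big)
=\frac{8\alpha}{3}\Big(1,\,-\frac38(1+2|\zeta|^2)H,\,k-1\Big)\,.$$
Substituting the value of $\alpha^2$, we see that the linear form
${\rm Im}(-Z_t(\,\cdot\,)/Z_t(v))$ is a positive multiple of $(w_t,\,\cdot\,)$,
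where
\begin{equation}\label{wt}
w_t:=\Big(1,\,-\frac{3k-2-t}{4k-4}H,\,k-1\Big)\,.
\end{equation}

We need the following known results.
\begin{enumerate}[(S1)]
\item The sheaf $I_D$ is $\sigma_t$-stable for $t\ll0$ \cite[\S14]{Br}. For a fixed
object, stability is open and semistability is closed in $t$ \cite[\S9]{Br}. For
fixed $t$, stability is open in families of objects \cite{To}.
\item A stable object $F$ has $v(F)^2\geq-2$. Let $u$ be a primitive Mukai vector
with $u^2\geq0$. The walls for $u$ are locally finite, and for $\sigma$ on no
wall, the $\sigma$-stable objects of class $u$ form a smooth projective variety
$M_\sigma(u)$ of dimension $u^2+2$. For $\sigma$ on a wall, they form an open
subset of the moduli space of an adjacent chamber. See
\cite[Theorem 1.3, \S2 and \S6]{BM}.
\item A family $\mc E$ of objects of class $v$ and a rational vector
$w\in v^\perp$ define a determinant $\mb Q$-line bundle $\lambda_{\mc E}(w)$ on
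the base. It commutes with base change and is unchanged if $\mc E$ is twisted by
a line bundle from the base. Its degree on a smooth complete curve $\Gamma$ is
$(w,v(Rp_{S*}\mc E|_{\Gamma\times S}))$. If $t$ is rational and $\sigma_t$ is on no
wall for $v$, then $\lambda(w_t)$ is ample on $M_{\sigma_t}(v)$
\cite[Theorem 1.3 and \S4]{BM}. This moduli space is fine, as $v$ has rank one.
\end{enumerate}

\begin{lemma}\label{wall}
Let $t<t_1$, and suppose that $I_D$ is not $\sigma_t$-stable. Then there is an
exact sequence
$$0\to F_1\to I_D\to F_2\to0$$
in $\mc B$, where $F_1,F_2$ are $\sigma_1$-stable of the same phase and
$$v(F_1)=(2,-H,k-1),\qquad v(F_2)=(-1,H,2-2k)\,.$$
\end{lemma}

\begin{proof}
By (S1) there is $t'\leq t$ such that $I_D$ is strictly
$\sigma_{t'}$-semistable. By \eqref{imaginary}, the integer $2r-3m$ is positive
on each Jordan--H\"older factor, and it equals $2$ on $I_D$. So there are exactly
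two factors, a subobject $F_1$ and a quotient $F_2$, and $2r-3m=1$ for both. The
cohomology sequence shows that $F_1$ is a sheaf. Hence for some $j\geq0$
$$v(F_1)=(3j+2,-(2j+1)H,*),\qquad -v(F_2)=(3j+1,-(2j+1)H,*)\,.$$
Both vectors are orthogonal to $w_{t'}$. For any $u=(r,-mH,s)$ orthogonal to
$w_{t'}$, we have $s=m(3k-2-t')-r(k-1)$, and so
$$\tfrac12u^2=(t'-1)mr-(k-1)(r-m)(2m-r)\,.$$
The inequality $v(F_2)^2\geq-2$ thus becomes
$$(t'-1)(2j+1)(3j+1)\geq(k-1)j(j+1)-1\,.$$
If $j\geq1$, then $(2j+1)(3j+1)\leq6j(j+1)$, and we get
$$t'\geq1+\frac{k-1}6-\frac1{12}>\frac{k+4}6\,,$$
a contradiction. So $j=0$ and $v(F_1)=(2,-H,k-t')$. In particular $t'$ is an
integer. As $v(F_1)^2=4(t'-1)\geq-2$ and $t'<2$, we conclude that $t'=1$.
\end{proof}

\begin{definition}
For $t<t_1$, let $U_t\subset S^{[k]}$ be the open set of those $D$ for which
$I_D$ is $\sigma_t$-stable.
\end{definition}

\begin{lemma}\label{Ut}
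\begin{enumerate}[(i)]
\item The complement of $U_t$ has codimension at least two.
\item If $C\in|H|$ is a smooth Petri curve, then $C^{(k)}\setminus X_C\subset U_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\notin U_t$, and take $F_1,F_2$ as in Lemma \ref{wall}. Their Mukai vectors
are primitive and isotropic, so by (S2) each varies in a family of dimension at
most two. They are non-isomorphic and stable of the same phase, so
$$\dim{\rm Ext}^1(F_2,F_1)=(v(F_1),v(F_2))=k-1\,.$$
The extension $I_D$ is not split. Therefore
$\dim(S^{[k]}\setminus U_t)\leq2+2+(k-2)\leq2k-2$. This proves (i).

The sheaf $F_1$ is an extension of a subsheaf of $I_D$ by $\mc H^{-1}(F_2)$, so it
is torsion free. Its torsion free quotients of rank one have slope $>-2/3$, hence
$\geq0$. Thus $F_1$ is slope stable. So is its double dual, and
$$-2\leq v(F_1^{\vee\vee})^2=-4\,{\rm length}(F_1^{\vee\vee}/F_1)\,.$$
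Hence $F_1$ is locally free. The image of the non-zero map $F_1\to I_D$ has slope
$\geq0$, so it is the ideal of a finite scheme $D'\supset D$, of length
$c_2(F_1)=k+1$. We get the Koszul sequence
$$0\to\mc O_S\to F_1^\vee\to I_{D'}(H)\to0\,.$$
Stability gives $H^2(F_1^\vee)=0$, and so $H^1(I_{D'}(H))\neq0$. That is, $D'$
imposes at most $k$ conditions on $|H|$.

Now suppose that $D\subset C$. The system $|H|$ cuts out the complete canonical
system of $C$, and $h^0(\mc O_C(D))=1$. So $D$ imposes exactly $k$ conditions on
$|H|$. Every member of $|H|$ containing $D$ therefore contains $D'$, and in
particular $D'\subset C$. Thus $D'=D+p$ for a point $p\in C$, and
$h^0(\mc O_C(D'))=2$ by Riemann--Roch. Hence $D\in X_C$, which proves (ii).
\end{proof}

\begin{proposition}\label{outside}
Let $C\in|H|$ be a smooth Petri curve, and let $\Gamma\subset C^{(k)}$ be an
irreducible curve not contained in $X_C$. Then $(\theta-tx)\cdot\Gamma\geq0$ for
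all $t\leq t_1$.
\end{proposition}

\begin{proof}
A Mukai vector which is not proportional to $v$ is orthogonal to $w_t$ for at
most one $t$. So $\sigma_t$ lies on a wall for $v$ only for a discrete set of
$t<t_1$. By continuity, we may assume that $t<t_1$ is rational and outside this
set.

Let $\mc I$ be the universal ideal sheaf over $S^{[k]}$, and put
$L:=\lambda_{\mc I}(w_t)$. The family $\mc I$ defines a morphism
$U_t\to M_{\sigma_t}(v)$. By (S3), a positive multiple of $L|_{U_t}$ is globally
generated. Its sections extend to the smooth variety $S^{[k]}$ by Lemma
\ref{Ut}(i), and $\Gamma$ meets $U_t$ by Lemma \ref{Ut}(ii). Hence
$L\cdot\Gamma\geq0$.

To compute this degree, replace $\Gamma$ by its normalization. Let
$\mc D\subset\Gamma\times C$ be the corresponding divisor, and put
$e:=\deg\pi_*\mc O_{\mc D}$. The cycle $\mc D$ pushes forward to
$(x\cdot\Gamma)C$ on $S$, and $\chi(\mc O_{\mc D})=e+k\chi(\mc O_\Gamma)$. So
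$$v(Rp_{S*}\mc I|_{\Gamma\times S})=\chi(\mc O_\Gamma)\,v-\big(0,(x\cdot\Gamma)H,e\big)\,.$$
By \eqref{wt} and \eqref{taut},
$$L\cdot\Gamma=(3k-2-t)\,x\cdot\Gamma+e=(\theta-tx)\cdot\Gamma\,.\qedhere$$
\end{proof}

\section{Pencils on a cuspidal curve}\label{sec-cusp}

Let $u$ be the coordinate on $\mb A^1\subset\mb P^1$, and fix distinct points
$a_1,\dots,a_g\in\mb A^1$. Let $\nu:\mb P^1\to C_0$ be the normalization of the
curve with ordinary cusps at these points. Its regular functions are those $f$
with $f'(a_i)=0$.

A pencil $\Lambda=\langle s_1,s_2\rangle\subset H^0(\mc O_{\mb P^1}(k+1))$ has a
non-zero Wronskian $\Wr(\Lambda)=s_1s_2'-s_1's_2\in H^0(\mc O_{\mb P^1}(2k))$,
defined up to a scalar. At a point where $\Lambda$ has vanishing sequence
$(m_0,m_1)$, the Wronskian vanishes to order $m_0+m_1-1$.

\begin{definition}
Let $T$ be the normalization of the reduced subscheme of the Grassmannian which
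consists of the pencils $\Lambda$ whose Wronskian vanishes at $a_1,\dots,a_g$.
Let $\ell$ be the Pl\"ucker class on $T$. Define $y:T\to\mb P^1$ by
$${\rm div}\,\Wr(\Lambda)=a_1+\dots+a_g+y(\Lambda)\,.$$
\end{definition}

The Wronskian is linear in the Pl\"ucker coordinates. So $y^*\mc O(1)=\ell$, and
$y$ is finite. Moreover, our subscheme is cut out by $g$ hyperplanes in a
Grassmannian of dimension $g+1$. Thus $T$ is a disjoint union of smooth
projective curves.

For $\Lambda\in T$ the zeros of the Wronskian have order at most two. This has
two consequences.
\begin{enumerate}[(W1)]
\item At every point of $\mb P^1$, some element of $\Lambda$ has a non-zero
$1$-jet. So at each zero of $\Wr(\Lambda)$, the $1$-jets of $\Lambda$ form a line.
\item The pencil $\Lambda$ has at most one base point. If there is one, it equals
both $y(\Lambda)$ and some $a_i$, and the vanishing sequence there is $(1,2)$.
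\end{enumerate}
We call a point of $T$ \emph{special} if the pencil has a base point. There are
finitely many special points.

We next define a second map $q:T\to\mb P^1$. View $s\in\Lambda$ as a binary form,
and take its differential at a vector representing $y=y(\Lambda)$. This is a
linear form, and it carries the same information as the $1$-jet of $s$ at $y$. In
the affine coordinate it is
\begin{equation}\label{polar}
(k+1)s(y)+(u-y)s'(y)\,.
\end{equation}
By (W1), these linear forms span a line as $s$ runs through $\Lambda$. Let
$q(\Lambda)$ be their common zero. Then $q$ is a morphism, and by Euler's formula
$q(\Lambda)=y(\Lambda)$ iff $\Lambda$ is special. Let $M\subset T$ be the pullback
of the diagonal under $(y,q)$. Thus $\mc O(M)=y^*\mc O(1)\otimes q^*\mc O(1)$.

\begin{lemma}\label{local}
Let $\Lambda_0\in T$ be special, and translate $u$ so that its base point is $0$.
Near $\Lambda_0$ the pencil has a basis
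$$s_1=-b+u+O(u^3),\qquad s_2=u^2+O(u^3)\,,$$
and in the local ring of $T$ at $\Lambda_0$ we have
$$b\equiv\frac y2,\qquad q\equiv-\frac{k-1}2\,y\pmod{y^2}\,.$$
In particular $y$ is a local equation for $M$. Moreover, $2M\sim(k+1)\ell$ on $T$.
\end{lemma}

\begin{proof}
By (W2) there is a local basis $s_1=-b+u+O(u^3)$, $s_2=c+u^2+O(u^3)$, where $b$
and $c$ vanish at $\Lambda_0$. The Wronskian has constant term $-c$, so $c=0$. Its
coefficient of $u$ is then $-2b$, and its coefficient of $u^2$ is $1$ modulo $b$.
The Wronskian also has the form $u(u-y)(e_0+e_1u+\cdots)$. Therefore
$$ye_0=2b,\qquad e_0-ye_1\equiv1\pmod b\,.$$
It follows that $e_0\equiv1\pmod y$, and that $2b\equiv y\pmod{y^2}$. By
\eqref{polar},
$$q=y-(k+1)\frac{s_1(y)}{s_1'(y)}\equiv y-\frac{k+1}2\,y\pmod{y^2}\,.$$
This gives the formula for $q$, and shows that $q-y$ is a unit times $y$.

The resultant of a basis of $\Lambda$ is a section of $\mc O((k+1)\ell)$ which
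vanishes exactly at the special points. In an analytic neighbourhood of
$\Lambda_0$, the form $s_1$ has a unique root $\rho$ near $0$, and $\rho$ is a
unit times $b$. Since $0$ is the only base point of $\Lambda_0$, the resultant is
a unit times $s_2(\rho)$, hence a unit times $y^2$. So its divisor is $2M$.
\end{proof}

\begin{definition}
Let $\mf a\subset\mc O_{T\times\mb P^1}$ be the following ideal. At each point
$(\Lambda_0,y(\Lambda_0))$ with $\Lambda_0$ special, it is
$$\mf a=(2u+y,\ y^2)$$
in the coordinates of Lemma \ref{local}. Elsewhere it is the unit ideal. Let $Y$
be the blow-up of $\mf a$, and write $\mf a\mc O_Y=\mc O_Y(-E)$. Let $\eta$ be the
pullback to $Y$ of the class of a point of $\mb P^1$.
\end{definition}

Note that $(u,y)^2\subset\mf a$. We will see in the next section that $Y$
dominates a limit of the surfaces $W\times C$, in such a way that $\gamma$
specializes to $E$. So the class below is the limit of \eqref{the-class}.

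\begin{proposition}\label{ampleY}
The class
$$L_Y:=k\eta-(k-2)E+\frac{k^2-3k+4}2\,\ell$$
is ample on $Y$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset T\times\mb P^1$ be the graph of $y$. Its class is $\eta+\ell$.
On $Y$ put
$$N:=\eta+M-E,\qquad N':=2\Sigma-E\,,$$
where $M$ and $\Sigma$ denote total transforms. The Cartier divisor $N'$ is
effective, because $(u-y)^2\in\mf a$. Since $2M\sim(k+1)\ell$, we have
\begin{equation}\label{decomposition}
L_Y\equiv(k-4)N+2N'\,.
\end{equation}

We first construct a pencil in $|N|$. Write $[\ ,\ ]$ for the determinant of two
vectors of homogeneous coordinates. For $z\in\mb C^2$ define a section of
$\mc O(\eta+M)$ on $T\times\mb P^1$ by
\begin{equation}\label{pencil}
\Phi_z:=(k-2)\,[u,y]\,[z,q]+3\,[u,q]\,[z,y]\,.
\end{equation}
At a special point, Lemma \ref{local} gives, modulo $(u,y)^2$,
$$\Phi_z\equiv[z,0]\Big((k-2)(u-y)+3\Big(u+\frac{k-1}2y\Big)\Big)
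=[z,0]\,\frac{k+1}2\,(2u+y)\,.$$
So $\Phi_z$ lies in $\mf a$, and it defines a section of $\mc O_Y(N)$. If
$\Lambda$ is not special, then $[z,q]$ and $[z,y]$ are independent linear forms in
$z$, and $[u,y]$, $[u,q]$ have no common zero. Hence the sections $\Phi_z$ have no
common zero over $T\setminus M$.

Next we show that $L_Y\cdot\Gamma>0$ for every irreducible curve
$\Gamma\subset Y$. There are four cases.

(1) If $\Gamma$ is contracted in $T\times\mb P^1$, then
$L_Y\cdot\Gamma=-(k-2)E\cdot\Gamma>0$.

(2) If $\Gamma$ is the strict transform of a fibre $\Lambda\times\mb P^1$, then
$\eta\cdot\Gamma=1$, $\ell\cdot\Gamma=0$ and $E\cdot\Gamma\leq1$. So
$L_Y\cdot\Gamma\geq2$.

(3) Suppose that $\Gamma$ is the strict transform of a component of $\Sigma$. The
ideal $\mf a$ restricts to the ideal of $M$ on $\Sigma$. So on $\Gamma$ we have
$\eta\equiv\ell$ and $E\equiv\frac{k+1}2\ell$, and
$$L_Y\cdot\Gamma=\Big(k-\frac{(k-2)(k+1)}2+\frac{k^2-3k+4}2\Big)\ell\cdot\Gamma
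=3\,\ell\cdot\Gamma>0\,.$$

(4) In the remaining case, $\Gamma$ dominates a component of $T$ and is not
contained in $N'$. Thus $N\cdot\Gamma\geq0$ and $N'\cdot\Gamma\geq0$. By
\eqref{decomposition}, it is enough to show that $\Gamma$ meets $N'$ when
$N\cdot\Gamma=0$.

A line bundle of degree zero on $\Gamma$ has at most one independent section. So
$\Phi_z$ vanishes on $\Gamma$ for some $z\neq0$. Since $y$ is not constant on
$\Gamma$, there is a point of the normalization of $\Gamma$ at which $[z,y]=0$. If
this point lies over $T\setminus M$, then \eqref{pencil} gives $[u,y]=0$ there,
and $\Gamma$ meets $N'$. Otherwise use the coordinates of Lemma \ref{local}, in
which $z$ represents the point $0$. On $\Gamma$ we have
$$(k-2)(u-y)q+3(u-q)y=0,\qquad\text{that is,}\qquad
\frac uy=\frac{(k+1)\,q/y}{(k-2)\,q/y+3}\,.$$
At our point $q/y=-(k-1)/2$, so $u/y=(k-1)/(k-4)$. This value is finite and
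different from $-1/2$. Let $n>0$ be the order of $y$ at the point. Then $E$ has
order $n$ there, while $2\Sigma$ has order at least $2n$. Again $\Gamma$ meets $N'$.

Finally, by \eqref{decomposition} and \eqref{pencil}, $L_Y$ is numerically
equivalent to a non-zero effective divisor on each component of $Y$. So $L_Y^2>0$
on each component, and $L_Y$ is ample by the Nakai--Moishezon criterion.
\end{proof}

We end this section by relating $T$ to sheaves on $C_0$. For $\Lambda\in T$, let
$\lambda_i$ be the line formed by the $1$-jets of $\Lambda$ at $a_i$. Let
$$J_\Lambda\subset\nu_*\mc O_{\mb P^1}(k+1)$$
be the subsheaf of sections whose $1$-jet at $a_i$ lies in $\lambda_i$ for every
$i$. It is a torsion free $\mc O_{C_0}$-module of rank one with $\chi=k+2-g$. By
(W1) the $\lambda_i$ form line bundles on $T$. So the $J_\Lambda$ form a flat
family $\mc J$ on $T\times C_0$.

\begin{lemma}\label{sheaves}
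\begin{enumerate}[(i)]
\item Let $I$ be a torsion free sheaf of rank one on $C_0$ with $\chi(I)=k+2-g$
and $h^0(I)\geq2$. Then $h^0(I)=2$, and $I\cong J_\Lambda$ for some $\Lambda\in T$.
\item There is a surjection
$(1\times\nu)^*(\mc J^\vee)\to\mf a\otimes\mc O_{\mb P^1}(-k-1)$.
\end{enumerate}
\end{lemma}

Here and below, $\mc J^\vee=\mc Hom(\mc J,\mc O)$. For a flat family of torsion
free sheaves on Gorenstein curves, this dual is flat and commutes with base
change, since $\mc Ext^1(-,\mc O)$ vanishes on the fibres \cite[\S1]{AK}.

\begin{proof}
At a cusp, $I$ is either free or isomorphic to $\nu_*\mc O_{\mb P^1}$. Twist the
line bundle $\nu^*I/{\rm torsion}$ by the points $a_i$ of the second kind, and
call the result $L$. Then $I\subset\nu_*L$ is defined by requiring the $1$-jet at
each $a_i$ to lie in a line. Comparing Euler characteristics gives $\deg L=k+1$.
Every pencil $\Lambda\subset H^0(I)$ has Wronskian vanishing at all the $a_i$, and
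$I=J_\Lambda$ by (W1). If $h^0(I)\geq3$, we could choose $\Lambda$ with all its
$1$-jets at $a_1$ equal to zero, contrary to (W1). This proves (i).

Trivialize $\mc O(\pm(k+1))$ over $\mb A^1$. Locally on $T$, let $\lambda_i$ be
spanned by the jet $(f(a_i),f'(a_i))=(\beta_i,-\alpha_i)$. Let
$\mc J'\subset(1\times\nu)_*\mc O(-k-1)$ be the flat family defined in the same
way by the lines spanned by $(\beta_i,\alpha_i)$. For local sections $f$ of
$\mc J$ and $h$ of $\mc J'$ we have $(fh)'(a_i)=0$. So multiplication gives a map
$\mc J'\to\mc J^\vee$. On each fibre it is injective, and both sheaves have Euler
characteristic $-k-g$. Hence it is an isomorphism.

Near $T\times a_i$, the image of $(1\times\nu)^*\mc J'$ in $\mc O(-k-1)$ is
generated by $\beta_i+\alpha_i(u-a_i)$ and $(u-a_i)^2$. This is the unit ideal
unless $\beta_i=0$, that is, unless $a_i$ is a base point. In that case Lemma
\ref{local} shows that the ideal is
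$$(u+b,\ u^2)=(u+b,\ b^2)=(2u+y,\ y^2)\,.$$
This proves (ii).
\end{proof}

\section{Lower bound for the slope}\label{sec-lower}

\begin{proposition}\label{inside}
Let $B$ be a smooth variety, and let $\mc C\to B$ be a flat projective family of
curves whose fibre over $0\in B$ is a rational curve with $g$ ordinary cusps. Then
$0$ has a Zariski neighbourhood in which, for every smooth Petri fibre $C$, the
class $\varphi^*(k\theta-(2k-2)x)$ is ample on $W\times C$.
\end{proposition}

\begin{proof}
We may replace $B$ by an \'etale neighbourhood of $0$. So we may assume that all
fibres are integral and Gorenstein, and that the smooth locus has a section $p_0$.
By \cite{AK,AK2}, the torsion free sheaves of rank one with $\chi=k+2-g$ on the
fibres are parametrized by a projective $B$-scheme, which carries a universal
sheaf trivial along $p_0$. Let $\mc W$ be the closed subset where $h^0\geq2$, with
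its reduced structure. Let $\mc I$ be the universal sheaf on $\mc W\times_B\mc C$.

By Lemma \ref{sheaves}(i) and properness, after shrinking $B$ we have $h^0=2$ at
all points of $\mc W$. So $\pi_*\mc I$ is a bundle of rank two whose fibres are the
spaces of sections. Put $\ell:=-c_1(\pi_*\mc I)$, and let $\eta$ be the class of the
section $p_0$. On the projective $B$-scheme
$$P:={\rm Proj}\,{\rm Sym}(\mc I^\vee)\longrightarrow\mc W\times_B\mc C$$
consider the line bundle of class
$$L:=k\eta+(k-2)\big(c_1(\mc O_P(1))+(k+1)\eta\big)+\frac{k^2-3k+4}2\,\ell\,.$$
Over a smooth Petri fibre $C$, the reduced fibre of $P$ is $W\times C$, and
$\mc O_P(1)$ restricts to $\mc A^{-1}$. So $L$ restricts to the class
\eqref{the-class}. Ampleness on the fibres of a proper morphism is an open
condition \cite[Theorem 1.2.17]{Laz}. Thus it is enough to prove that $L$ is
ample on the fibre $P_0$.

The family $\mc J$ is trivial along $p_0$. So it is the pullback of $\mc I$ under
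a morphism $T\to\mc W_0$. By Lemma \ref{sheaves}(i), this morphism is surjective
and $H^0(J_\Lambda)=\Lambda$. In particular $\ell$ pulls back to the Pl\"ucker
class, and the morphism is finite. By Lemma \ref{sheaves}(ii), $Y$ is a closed
subscheme of the base change of $P_0$ to $T\times\mb P^1$. We obtain a finite
morphism $\psi:Y\to P_0$ with
$$\psi^*c_1(\mc O_P(1))=-(k+1)\eta-E,\qquad\text{and hence}\qquad\psi^*L=L_Y\,.$$

We check that $\psi$ is surjective. The fibre of $P_0\to\mc W_0\times C_0$ is a
point wherever $\mc I$ is invertible. The remaining points are the images of the
points in the cosupport of $\mf a$. There the stalk of $J_\Lambda^\vee$ is
isomorphic to that of $\nu_*\mc O_{\mb P^1}$, which needs two generators, so the
fibre is $\mb P^1$. As $\psi$ is finite, the corresponding exceptional curve of $Y$
maps onto this fibre.

Since $\psi$ is finite and surjective, Proposition \ref{ampleY} shows that $L$ is
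ample on $P_0$.
\end{proof}

\begin{lemma}\label{family}
There is a family $\mc C\to B$ as in Proposition \ref{inside}, with $B$
irreducible, whose very general fibre is a smooth Petri curve $C\in|H|$ on a K3
surface $S$ with $\Pic(S)=\mb ZH$.
\end{lemma}

\begin{proof}
We start from the linear system used in \cite{BL}. Let $S_0$ be an elliptic K3
surface whose Picard group is generated by a section $\sigma$ and a fibre $f$. The
class $H_0=\sigma+gf$ is primitive and ample, with $H_0^2=2g-2$. If
$f_1,\dots,f_g$ are distinct smooth fibres, then $\sigma+f_1+\dots+f_g\in|H_0|$ is
a stable curve, consisting of a rational curve and $g$ elliptic tails.

The stack of primitively polarized K3 surfaces $(S,H)$ of degree $2g-2$ is a
smooth Deligne--Mumford stack, and its very general point has $\Pic(S)=\mb ZH$
\cite{Hu}. The triples $(S,H,C)$ with $C\in|H|$ form a $\mb P^g$-bundle over it.
Let $B$ be a connected \'etale neighbourhood of the triple above, so small that
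all its curves are stable. When $\Pic(S)=\mb ZH$, a general member of $|H|$ is a
smooth Petri curve \cite{La86}. So the very general curve of this family is as
required.

By \cite[Theorem 1.1]{HH}, there is a morphism from the stack of stable curves of
genus $g\geq3$ to the stack of pseudostable curves, which replaces each elliptic
tail by an ordinary cusp and leaves smooth curves unchanged. Applying it to our
family gives $\mc C\to B$.
\end{proof}

\begin{theorem}\label{main}
Let $k\geq7$ and let $C$ be a general curve of genus $2k-1$. Then
$k\theta-(2k-2)x$ is ample on $C^{(k)}$, and
$$2-\frac2k\ <\ \tau_k(C)\ \leq\ \frac{k+4-\sqrt{k^2+8}}{2}\ <\ 2-\frac2k+\frac4{k^3}\,.$$
\end{theorem}

\begin{proof}
First let $C$ be a very general fibre of the family in Lemma \ref{family}. By
Proposition \ref{inside}, the class $\varphi^*(\theta-(2-2/k)x)$ is ample. So we
can choose $t$ with $2-2/k<t<t_1$ such that $\varphi^*(\theta-tx)$ is ample.

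Let $\Gamma\subset C^{(k)}$ be an irreducible curve. If $\Gamma\subset X_C$, then
$\Gamma$ is the image of a curve in $W\times C$, and so
$(\theta-tx)\cdot\Gamma>0$. Otherwise $(\theta-tx)\cdot\Gamma\geq0$ by Proposition
\ref{outside}. Thus $\theta-tx$ is nef. Since $x$ is ample and $t>2-2/k$, the class
$k\theta-(2k-2)x$ is ample on $C^{(k)}$.

Ampleness is open in families and the moduli space of curves is irreducible.
So this class is ample for a general curve of genus $2k-1$. This gives the strict
lower bound on $\tau_k(C)$. The other inequalities are Proposition \ref{upper}.
\end{proof}

\begin{corollary}\label{integral}
Let $C$ be as in Theorem \ref{main}, and let $a,b$ be integers with
$1\leq a\leq k^2/4$ and $b\geq0$. Then $a\theta-bx$ is nef on $C^{(k)}$ iff it is
ample iff $kb\leq(2k-2)a$.
\end{corollary}

\begin{proof}
The class $\theta$ is ample, since the Abel map is a closed immersion. If
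$kb\leq(2k-2)a$, then $a\theta-bx$ is ample by Theorem \ref{main} and convexity.
If $kb>(2k-2)a$, then
$$\frac ba\geq2-\frac2k+\frac1{ka}\geq2-\frac2k+\frac4{k^3}>\tau_k(C)\,,$$
and the class is not nef.
\end{proof}

\end{document}
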